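# On the Infinite Series of Quasi-Smooth Fano Hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract:** Johnson and Kollár conjectured that every infinite series of anticanonically embedded quasi-smooth Fano hypersurfaces in weighted projective space has one explicit form. This was known in dimension at most four, by computer classification. We prove it in every dimension, with an explicit bound on the degree of the sporadic cases. Consequently, in each dimension at least three only finitely many families have isolated singularities, and in each dimension the links have only finitely many diffeomorphism types. The proof analyzes the weight equations at arbitrary index, as Boyer, Galicki and Nakamaye did for surfaces. It also shows that only finitely many families of a given dimension have index less than half their smallest weight.

## 0. Introduction

Complete lists of quasi-smooth Fano hypersurfaces exist only in low dimensions. These hypersurfaces are a main source of Kähler–Einstein orbifolds, and their links are a main source of Sasakian-Einstein manifolds. See [JK1, BGN], and [CFST] for recent work on their K-stability.

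Let $X_d\subset\mathbb P(w_0,\dots,w_{n+1})$ be a well-formed quasi-smooth hypersurface of degree $d$ and dimension $n$. Then $-K_X=\mathcal O_X(I)$, where $I=w_0+\dots+w_{n+1}-d$ is the *index*. When $I=1$ one says that $X$ is *anticanonically embedded*. Johnson and Kollár [JK2] showed that in each dimension there are only finitely many families with $I=0$. For $I=1$ they found the infinite series
$$X_{2k\beta}\subset \mathbb P(2,kb_1,\dots,kb_n,k\beta-1),\qquad \beta=b_1+\dots+b_n,\qquad k\ \text{odd}. \tag{0.1}$$
Here $\mathbb P(b_1,\dots,b_n)$ is required to contain a quasi-smooth hypersurface of degree $2\beta$. They conjectured that there are no other infinite series in any dimension. They also observed that this would leave only finitely many families with isolated singularities in each dimension $n\ge3$. The known cases rest on computer classifications, the last of them due to Brown and Kasprzyk.

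**Theorem** [JK1, JK2, BK]: *For $n=2,3,4$, all but finitely many families of anticanonically embedded quasi-smooth Fano hypersurfaces of dimension $n$ are of the form 0.1.*

To our knowledge the conjecture has remained open for $n\ge5$. Birkar's boundedness theorem [Bir] covers the hypersurfaces with canonical singularities, but the conjecture allows arbitrary quotient singularities.

A related analysis appears in Section 4 of the paper of Boyer, Galicki and Nakamaye [BGN]. For surfaces of arbitrary index, they bound the exponents in the equations $m_iw_i+w_{e(i)}=d$, working down from the largest weight. They find that the bounds can fail only if $I$ is large in comparison with the smallest weights. That classification was later completed and extended in [CS, Pae]. We show that a comparison of this kind holds in all dimensions. If $d$ is large relative to $I$, then some of the weights are small, and $I$ lies between one half of their sum and their full sum. The cases of equality then determine the series of index one.

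Throughout we put
$$D=D(n)=(2n+6)^{3^{n+2}}.$$

**Theorem A:** *Let $n\geq2$, and let $X_d\subset\mathbb P(w_0,\dots,w_{n+1})$ be a well-formed quasi-smooth hypersurface of index one.*

1) *If $d>D$, then up to the order of the weights $X$ is of the form 0.1. Moreover $2\beta<\sqrt D$, the space $\mathbb P(\mathbf b)$ is well-formed, and $|-2K_{\mathbb P(\mathbf b)}|$ has a quasi-smooth member. Conversely, every $\mathbf b$ with the last two properties and every odd $k$ give a well-formed quasi-smooth hypersurface of index one.*

2) *If $X$ is smooth in codimension two, then $d\le D$. In particular, for each $n\ge3$ only finitely many families have isolated singularities.*

3) *For fixed $n$, the links of all these hypersurfaces fall into finitely many diffeomorphism types.*

A doubly exponential bound cannot be avoided (Remark 4.4). The next result concerns all indices at once and does not need well-formedness.

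**Theorem B:** *Let $n\geq 2$. Consider quasi-smooth hypersurfaces $X_d\subset\mathbb P(w_0,\dots,w_{n+1})$ of index $I>0$ which are not linear cones, where $w_0\le\dots\le w_{n+1}$ have greatest common divisor one.*

1) *If $2I<w_0$, then $d\le D$.*

2) *If $I\le w_0$, then $w_0<D$. In particular the index is bounded.*

3) *Fix $I$, and set aside the cases in which two of the weights add up to $d$. The remaining vectors $(\mathbf w;d)$ form the union of a finite set and finitely many arithmetic progressions. The same is true of the well-formed ones among them.*

Both hypotheses, $2I<w_0$ and $I\le w_0$, are sharp (Remark 5.1).

The idea of letting some weights become negligible in comparison with $d$ already occurs in the finiteness proof for $I=0$ in [JK2]. The combinatorial form of quasi-smoothness that we use is classical [Fle, KS]. The new step is Lemma 3.2, which arranges the large weights in disjoint chains attached to the small ones.

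Other series appear in higher codimension, already for surfaces [KP], and we do not treat them here.

**Question:** *What are the infinite series of anticanonically embedded quasi-smooth weighted complete intersections of a given dimension?*

## 1. The Weights of a Quasi-Smooth Hypersurface

We work over $\mathbb C$. Fix $n\ge2$, and put $N=n+2$ and $J=\{0,\dots,n+1\}$. The variables $z_i$, $i\in J$, have positive integer weights $w_i$ with greatest common divisor one. Except when we display a series, the weights are in increasing order. For $K\subset J$ we write $\mathbb C^K$ for the corresponding coordinate subspace. A monomial $z^\alpha$ is *supported in* $K$ if it involves only the variables $z_i$ with $i\in K$.

A weighted homogeneous polynomial $f$ of degree $d$ is *quasi-smooth* if its partial derivatives have no common zero other than the origin. We exclude linear cones, that is, we assume $d\ne w_i$ for all $i$. Thus $f$ has no linear term. This assumption is automatic in index one, since $d=w_i$ would force the other $N-1$ weights to add up to $1$.

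**Definition 1.1:** A *Fano weight system* is a vector $(\mathbf w;d)$ as above which admits a quasi-smooth polynomial and has index $I=\sum w_i-d>0$. It is *split* if $w_i+w_j=d$ for some $i\neq j$.

In a split system the other $N-2\geq 2$ weights add up to $I$, so $I\ge2w_0$. Hence every system with $I\le w_0$ is non-split. This includes every system of index one.

**Well-formedness Condition 1.2** [Fle]: Any $N-1$ of the weights have greatest common divisor one, and the greatest common divisor of any $N-2$ of them divides $d$.

The first half of this condition says that $\mathbb P(\mathbf w)$ is well-formed. The following standard fact is the main way in which quasi-smoothness enters.

**Lemma 1.3:** *Let $f$ be quasi-smooth and let $K\subset J$ be nonempty. There are at least $|K|$ indices $j\in J$ for which $f$ contains a monomial $z_jz^\alpha$ with $z^\alpha$ supported in $K$.*

**Proof:** These are the indices for which $\partial f/\partial z_j$ does not vanish identically on $\mathbb C^K$. The common zero set of these restrictions is exactly the origin. By Krull's theorem there are at least $|K|$ of them. ∎

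Taking $K=\{i\}$, we choose for each $i$ a monomial $z_i^{m_i}z_{e(i)}$ of $f$, with $m_i\geq1$. This gives the equations studied in [JK1, JK2, BGN]:
$$m_iw_i+w_{e(i)}=d,\qquad i\in J. \tag{1.4}$$
For a non-split system we have
$$m_i\ge2\quad\text{or}\quad e(i)=i \tag{1.5}$$
for every $i$. In particular $w_i\le d/2$.

## 2. The Linear Equations and Their Solutions

In this section and the next we fix a non-split Fano weight system, a quasi-smooth polynomial $f$, and the equations 1.4.

Let $B\subset J$ have complement $S$. Let $A_B$ be the $B\times B$ integer matrix of the linear forms $m_iu_i+u_{e(i)}$, $i\in B$, after the unknowns $u_j$ with $j\in S$ have been set equal to zero. Put
$$P_B=\prod_{i\in B}\frac{2d}{w_i},\qquad \mu_B=\max\bigl(\{I\}\cup\{w_j: j\in S\}\bigr). \tag{2.1}$$
Every factor of $P_B$ is at least $4$. We take $P_\emptyset=1$.

**Lemma 2.2:** *Suppose $u\in\mathbb Q^J$ satisfies $m_iu_i+u_{e(i)}=0$ for all $i\in B$. Then $\max_{i\in B}|u_i|\le\max_{j\in S}|u_j|$, where an empty maximum is zero. Moreover $1\le|\det A_B|\le P_B$.*

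**Proof:** Choose $i\in B$ with $|u_i|$ maximal, and suppose $u_i\ne0$. Then $e(i)\ne i$, so $m_i\ge2$ by 1.5. Thus $|u_{e(i)}|>|u_i|$, which forces $e(i)\in S$. This proves the first claim.

Applied to vectors that vanish on $S$, the first claim shows that $A_B$ is invertible. The entries of row $i$ are nonnegative, and their sum is at most $m_i+1\le 2d/w_i$. The absolute value of the determinant is at most the product of these row sums. ∎

**Definition 2.3:** The set $B$ is *separated* if $(N+1)\,\mu_B P_B^2<d$.

The empty set is not separated, because $Nw_{n+1}>d$. As in [BGN, Lemma 4.2], we now work down from the largest weight. Let $B_r$ consist of the last $r$ elements of $J$.

**Lemma 2.4:** *Suppose that $d>DI$, or that $I\le w_0$ and $d>D$. Then some $B_r$ is separated and satisfies $P_{B_r}<\sqrt D$.*

**Proof:** Write $P_r$ and $\mu_r$ for $P_{B_r}$ and $\mu_{B_r}$. Put $C=2N+2$, so that $D=C^{3^N}$. We consider the bound
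$$P_r\le C^{(3^r-1)/2}.$$
It holds for $r=0$, and for $r\le N$ it implies $P_r^2\le D/C$. Suppose that it holds for $r$ and that $B_r$ is not separated. Then
$$d/\mu_r\le (N+1)P_r^2<D.$$
If $r<N$ and $\mu_r$ is the largest weight outside $B_r$, then $P_{r+1}=2dP_r/\mu_r\le CP_r^3$. So the bound holds for $r+1$.

Assume first that $d>DI$. The last display gives $\mu_r>I$. Hence $r<N$ and $\mu_r$ is the largest weight outside $B_r$. The induction therefore continues until it reaches a separated set.

Assume next that $I\le w_0$ and $d>D$. For $r<N$, the number $\mu_r$ is automatically the largest weight outside $B_r$. If none of $B_0,\dots,B_{N-1}$ is separated, we get $P_N<\sqrt D$. On the other hand, 1.4 reads $A_J\mathbf w=d\,(1,\dots,1)^T$. Multiplying by the adjugate matrix shows that $d$ divides $(\det A_J)\,w_i$ for all $i$. The weights have no common factor, so $d\le|\det A_J|\le P_N$. This contradicts $d>D$. ∎

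We can now describe all solutions of large degree.

**Theorem 2.5:** *Let $(\mathbf w;d)$ be a non-split Fano weight system. Suppose that $d>DI$, or that $I\le w_0$ and $d>D$. Then there are a nonempty initial segment $S\subset J$ with complement $B$, a positive integer $\Delta<\sqrt D$, and vectors $c,t\in\mathbb Q^J$ with*
$$w_i=c_i\,d+t_i\qquad (i\in J)$$
*and the following properties.*

(1) *We have $c_j=0$ on $S$, $0<c_i\le\frac12$ on $B$, and $\sum c_i=1$. Each $\Delta c_i$ is an integer. Each $\Delta t_i$ is an integer combination of the $w_j$ with $j\in S$, and $|t_i|\le\max_{j\in S}w_j$.*

(2) *If $f$ contains $z_jz^\alpha$, where $j\in J$ and $z^\alpha$ is supported in $B$, then $t_j+\alpha\cdot t=0$.*

(3) *The set $J$ is the disjoint union of $Z=\{i: t_i=0\}\subset B$ and one chain $(i_0,i_1,\dots,i_\ell)$ for each $j\in S$. Here $i_0=j$ and $\ell\ge0$, the other members of the chain lie in $B$, and*
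$$t_{i_r}=-\rho_r\,t_{i_{r-1}},\qquad \rho_r=\frac{c_{i_r}}{1-c_{i_{r-1}}}\in(0,1).$$

(4) *We have*
$$I=\sum_{j\in S}\kappa_jw_j,\qquad \tfrac12\le\kappa_j\le1,$$
*where $\kappa_j=1-\rho_1+\rho_1\rho_2-\dots+(-1)^\ell\rho_1\cdots\rho_\ell$ is computed on the chain of $j$. Furthermore, $\kappa_j=1$ if and only if $\ell=0$, and $\kappa_j=\frac12$ if and only if $\ell=1$ and $c_{i_1}=\frac12$.*

**Example 2.6:** The series $(8,4k+1,4k+3,4k+5)$ of [BGN, Theorem 4.5] has degree $12k+11$ and index $6$. Here $S=\{0\}$ and $c=(0,\frac13,\frac13,\frac13)$. There is a single chain, along which $t$ takes the values $8,-\frac83,\frac43,-\frac23$. These add up to $6$, so $\kappa_0=\frac34$.

## 3. Proof of Theorem 2.5

We first show that the approximate relations among the large weights are exact. We then use them to replace the map $e$, which need not be injective, by an injective map. The index is computed along the chains of this new map.

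Let $B$ be the separated set of Lemma 2.4 and let $S$ be its complement. Write $P=P_B$, $\mu=\mu_B$ and $\Delta=|\det A_B|$, so that $\Delta\le P<\sqrt D$. Define $c$ by
$$c_j=0\quad(j\in S),\qquad m_ic_i+c_{e(i)}=1\quad(i\in B),$$
and put $t=\mathbf w-dc$. Then $t_j=w_j$ on $S$, and $m_it_i+t_{e(i)}=0$ for $i\in B$. Cramer's rule gives the integrality statements in (1). Lemma 2.2 gives $|t_i|\le\max_{j\in S}w_j\le\mu$ for all $i$.

**Lemma 3.1:** *We have $0<c_i\le\frac12$ on $B$, $\sum c_i=1$ and $\sum t_i=I$. If $f$ contains $z_jz^\alpha$ with $z^\alpha$ supported in $B$, then*
$$c_j+\alpha\cdot c=1,\qquad t_j+\alpha\cdot t=0.$$

**Proof:** For $i\in B$ we have $w_i\ge 2d/P>\mu\geq|t_i|$, so $c_i>0$. The equation $m_ic_i+c_{e(i)}=1$ and 1.5 then give $c_i\le\frac12$.

By the definition of the index,
$$d\Bigl(\sum c_i-1\Bigr)=I-\sum t_i .$$
The left side lies in $(d/\Delta)\mathbb Z$. The right side has absolute value at most $(N+1)\mu$, which is less than $d/P\le d/\Delta$. Hence both sides vanish.

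For the monomial $z_jz^\alpha$, the relation $w_j+\alpha\cdot\mathbf w=d$ becomes
$$d\,(c_j+\alpha\cdot c-1)=-(t_j+\alpha\cdot t).$$
The left side again lies in $(d/\Delta)\mathbb Z$. Every weight in $B$ is at least $2d/P$, so $\sum\alpha_i\le P/2$. Thus the right side has absolute value at most $\mu(1+P/2)\le\mu P<d/P$. Again both sides vanish. ∎

This proves (1) and (2). We now have two gradings, $c$ and $t$, for which all the monomials of Lemma 3.1 are homogeneous. We apply Lemma 1.3 to each set of variables on which the two gradings have a given ratio.

**Lemma 3.2:** *There is an injective map $\sigma:B\to J$ such that*
$$t_i=-\frac{c_i}{1-c_{\sigma(i)}}\;t_{\sigma(i)}\qquad\text{for all } i\in B .$$

**Proof:** For $s\in\mathbb Q$ put
$$K_s=\{i\in B:\ t_i=sc_i\},\qquad J_s=\{j\in J:\ t_j=-s(1-c_j)\}.$$
The sets $K_s$ partition $B$, since $c_i>0$ there. The sets $J_s$ are pairwise disjoint, since $c_j<1$.

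Suppose $f$ contains $z_jz^\alpha$ with $z^\alpha$ supported in $K_s$. By Lemma 3.1,
$$t_j=-\alpha\cdot t=-s\,\alpha\cdot c=-s(1-c_j),$$
so $j\in J_s$. Lemma 1.3 therefore gives $|J_s|\ge|K_s|$. Choose an injection $K_s\to J_s$ for each $s$, and let $\sigma$ be their union. ∎

Put $\rho(i)=c_i/(1-c_{\sigma(i)})$. Since all the $c_j$ are at most $\frac12$, we have $0<\rho(i)\le1$. Suppose that $\rho(i)=1$ and $\sigma(i)\ne i$. Then $c_i=c_{\sigma(i)}=\frac12$ and $t_i=-t_{\sigma(i)}$, so $w_i+w_{\sigma(i)}=d$. This is excluded because the system is non-split. Thus $\rho(i)<1$ whenever $\sigma(i)\neq i$.

Draw an arrow from $i$ to $\sigma(i)$ for each $i\in B$. Exactly one arrow leaves each element of $B$, none leaves an element of $S$, and at most one enters any element. Hence $J$ is a disjoint union of cycles contained in $B$ and of paths
$$i_\ell\to\dots\to i_1\to i_0,\qquad i_0\in S,$$
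with one path for each element of $S$.

On a cycle of length one, $t_i=-\rho(i)t_i$, so $t_i=0$. Going once around a longer cycle multiplies $|t_i|$ by a number less than one, so $t$ vanishes there too. On a path $t$ is nowhere zero, because $t_{i_0}=w_{i_0}>0$. Thus $Z$ is the union of the cycles, and (3) follows.

The sum of $t$ along the path ending at $j$ is $\kappa_jw_j$. Therefore $I=\sum t_i=\sum_{j\in S}\kappa_jw_j$. In particular $S$ is nonempty, since $I>0$.

If $\ell=0$ then $\kappa_j=1$. If $\ell\ge1$, then $\kappa_j$ is an alternating sum of strictly decreasing positive terms. Hence
$$1-\rho_1\le\kappa_j<1,$$
with equality on the left only for $\ell=1$. Finally $c_{i_0}=0$, so $\rho_1=c_{i_1}\le\frac12$. This proves (4). ∎

## 4. The Hypersurfaces of Index One

We begin with the variables that lie on no chain.

**Lemma 4.1:** *In the situation of Theorem 2.5, suppose that $Z\ne\emptyset$, and let $k=\gcd(w_i: i\in Z)$. Then the restriction $g$ of $f$ to $\mathbb C^Z$ is quasi-smooth, and $d/k$ is an integer dividing $\Delta$.*

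**Proof:** Suppose $f$ contains $z_jz^\alpha$ with $z^\alpha$ supported in $Z$. Then (2) gives $t_j=0$, so $j\in Z$. Hence $\partial f/\partial z_j$ vanishes on $\mathbb C^Z$ for $j\notin Z$. A critical point of $g$ is therefore a critical point of $f$, and so $g$ is quasi-smooth.

In particular $g\neq0$, so $k$ divides $d$. For $i\in Z$ we have $c_i=(w_i/k)/(d/k)$. The numerators $w_i/k$ have no common factor and each $\Delta c_i$ is an integer. Hence $d/k$ divides $\Delta$. ∎

The following classification does not assume well-formedness. In the table, $\mathbf b$ is a vector of positive integers with greatest common divisor one and sum $\beta$. The polynomial $g$ is quasi-smooth, in variables of weights $b_i$.

**Theorem 4.2:** *Up to the order of the weights, every Fano weight system of index one with $d>D$ appears in Table 1. In types I and II one has $d/k<\sqrt D$.*

**Table 1.** The series of index one

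| Type | $\mathbf w$ | $d$ | Degree of $g$ | A quasi-smooth polynomial |
|---|---|---|---|---|
| I | $(1,kb_1,\dots,kb_{n+1})$ | $k\beta$ | $\beta$ | $x^{k\beta}+g$ |
| II | $(2,kb_1,\dots,kb_n,k\beta-1)$ | $2k\beta$ | $2\beta$ | $x^{k\beta}+xy^2+g$ |
| III | $(1,1,k,k)$, $n=2$ | $2k+1$ | none | $x_0^d+x_0y_0^2+x_1^d+x_1y_1^2$ |

**Proof:** Theorem 2.5 applies, since $I=1\le w_0$. The equation $1=\sum_{j\in S}\kappa_jw_j$ with $\frac12\le\kappa_j\le1$ leaves three possibilities.

*Case 1: $S=\{0\}$, $w_0=1$ and $\kappa_0=1$.* The chain consists of $0$ alone, so $Z=B$. The weights in $Z$ add up to $d\sum c_i=d$. Lemma 4.1 gives type I.

*Case 2: $S=\{0\}$, $w_0=2$ and $\kappa_0=\frac12$.* The chain has one further member. It has $c=\frac12$ and $t=-1$, and hence weight $d/2-1$. The other $n$ variables form $Z$. Their values of $c$ add up to $\frac12$, so their weights add up to $d/2$. Lemma 4.1 gives type II.

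*Case 3: $S=\{0,1\}$, $w_0=w_1=1$ and $\kappa_0=\kappa_1=\frac12$.* Each chain has one further member, with $c=\frac12$ and $t=-\frac12$. Since $\sum c_i=1$, these two members exhaust $B$. This is type III. ∎

**Proposition 4.3:** *Parts 1) and 2) of Theorem A hold.*

**Proof:** Suppose that $X$ is well-formed and $d>D$. In all three types we have $k>1$. Type I violates the first half of 1.2. Type III violates the second half, because $k\nmid 2k+1$. So $X$ is of type II, with $2\beta<\sqrt D$. If $k$ were even, all the weights except $k\beta-1$ would be even. Hence $k$ is odd.

We show that $\mathbb P(\mathbf b)$ is well-formed. Suppose that a prime $p$ divides all the $b_i$ but one, say $b_1$. By the argument of Lemma 1.3, $g$ contains a monomial $z_jz^\alpha$ in which $z^\alpha$ does not involve $z_1$. Taking degrees gives
$$b_j\equiv2\beta\equiv2b_1\pmod p.$$
Since $p\nmid b_1$, we must have $j\ne1$ and $p=2$. Then $\beta$ is odd and $k\beta-1$ is even. So every weight of $X$ except $kb_1$ is even, contrary to 1.2. Thus $\mathbb P(\mathbf b)$ is well-formed, and $g$ defines a quasi-smooth member of $|\mathcal O(2\beta)|=|-2K_{\mathbb P(\mathbf b)}|$.

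The converse is essentially the construction of [JK2]. Let $\mathbb P(\mathbf b)$ be well-formed, let $g$ be quasi-smooth of degree $2\beta$, and let $k$ be odd. The polynomial $x^{k\beta}+xy^2+g$ is quasi-smooth and has index one. To check 1.2, note that any $n-1$ of the numbers $kb_i$ have greatest common divisor $k$, and that $k$ is prime to both $2$ and $k\beta-1$. This gives the first half. Now take any $N-2$ weights. If they include the weight $2$, their greatest common divisor divides $2$. Otherwise they include $n-1$ of the $kb_i$, and it divides $k$. In both cases it divides $d$. This proves 1).

For a well-formed quasi-smooth hypersurface, $\operatorname{Sing}X=X\cap\operatorname{Sing}\mathbb P(\mathbf w)$ by [Dim, Proposition 8]. If $d>D$, then the stratum $\{x=y=0\}$ has dimension $n-1$, and all its points are fixed by the $k$-th roots of unity, with $k>1$. It therefore lies in $\operatorname{Sing}\mathbb P(\mathbf w)$. It meets $X$ in dimension at least $n-2$. This proves 2). ∎

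Some of the 48 triples $\mathbf b$ of [JK2], such as $(1,2,2)$, have two even entries. These give series of type II whose ambient spaces are not well-formed.

**Remark 4.4:** Let $s_0=2$ and $s_{i+1}=s_i(s_i-1)+1$ be Sylvester's sequence. Put $d=s_0\cdots s_{n-1}$, so that $d\ge2^{2^{n-1}}$ and $\sum_{i<n}1/s_i=1-1/d$. The Fermat hypersurface of degree $d$ in $\mathbb P(1,1,d/s_{n-1},\dots,d/s_0)$ is well-formed and has index one. It has a weight equal to $d/2$, so it is not of the form 0.1. Hence any bound in Theorem A must grow doubly exponentially with $n$.

## 5. The Series of Higher Index

**Proof of Theorem B:** 1) If $2I<w_0$ and $d>D$, then Theorem 2.5 applies and gives $I\ge w_0/2$. This is a contradiction.

2) Suppose $I\le w_0$. We may assume $d>D$, so that Theorem 2.5 applies. By (4) we have $\sum_{j\in S}w_j\le2I\le2w_0$. Since $S$ is an initial segment, every weight in $S$ equals $w_0$. By (1),
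$$\Delta w_i\equiv(\Delta c_i)\,d\pmod{w_0}\qquad\text{for all }i\in J.$$
Multiplying $m_0w_0+w_{e(0)}=d$ by $\Delta$, we find that $w_0$ divides $hd$, where $h=\Delta(1-c_{e(0)})$ is an integer with $1\le h\le\Delta$. Hence $w_0$ divides $h\Delta w_i$ for all $i$, and so it divides $h\Delta$. Thus $w_0\le\Delta^2<D$.

3) Only finitely many systems of index $I$ have $d\le DI$. For the remaining non-split systems, Theorem 2.5 gives $\sum_{j\in S}w_j\le2I$ and $|t_i|\le2I$. The vectors $c$ and $t$ have denominators less than $\sqrt D$, so only finitely many pairs $(c,t)$ occur.

Fix one such pair. It suffices to show that the set of $d$ for which $(dc+t;d)$ is a non-split weight system, or a well-formed one, is eventually periodic. Integrality of $dc+t$ is a congruence condition on $d$. We may therefore let $d$ run through an arithmetic progression on which it holds. The conditions $w_i\neq d$ and $w_i+w_j\ne d$ are eventually constant.

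Write $\langle\mathbf w_K\rangle$ for the additive monoid generated by the $w_i$ with $i\in K$. By [Fle, Theorem 8.1], a quasi-smooth polynomial exists if and only if every nonempty $K\subset J$ satisfies one of the following:

- $d\in\langle\mathbf w_K\rangle$;
- $d-w_j\in\langle\mathbf w_K\rangle$ for at least $|K|$ indices $j\notin K$.

For large $d$ and $i\in B$ we have $w_i\ge c_id/2$. So the exponent of $z_i$ in a monomial of degree at most $d$ is at most $2/c_i$. Each membership condition above is therefore a finite disjunction of conditions $\lambda(d)\in\langle\mathbf w_{K\cap S}\rangle$, where $\lambda$ is an affine function. The monoid on the right does not depend on $d$. Either it is $\{0\}$, or it contains all large multiples of its greatest common divisor. Hence each of these conditions is eventually periodic.

It remains to consider the conditions on greatest common divisors. Along the progression, the weights are affine functions of an integer parameter, with integer coefficients. If the functions in some subset are not all proportional, their greatest common divisor divides a fixed nonzero $2\times2$ determinant and is periodic. If they are all proportional, their greatest common divisor is itself an affine function. In either case, the conditions that it equals one and that it divides $d$ are eventually periodic. ∎

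**Remark 5.1:** The series 0.1 have $2I=w_0$, so the hypothesis of 1) is sharp in every dimension.

For 2), let $I$ be even, let $d$ be a large odd multiple of $I^2-1$, and put $u=(d-I-1)/2$. The weights $(I-1,I+1,u,u+1)$ belong to a family noted in [BGN, Remarks 4.4]. They are well-formed, have index $I$, and admit the quasi-smooth polynomial
$$z_0^{d/(I-1)}+z_0z_3^2+z_1^{d/(I+1)}+z_1z_2^2 .$$
Thus for surfaces the index is already unbounded when $I=w_0+1$.

## 6. The Topology of the Links

The link of a quasi-smooth polynomial $f$ is $L_f=\{f=0\}\cap S^{2n+3}$. By [Mil], it is a closed $(n-1)$-connected manifold of dimension $2n+1$ which bounds a parallelizable manifold. Moreover
$$H_n(L_f,\mathbb Z)\cong\operatorname{coker}(h_f-1),$$
where $h_f$ is the monodromy on the middle homology of the Milnor fibre. The quasi-smooth polynomials of a given weight system form a connected set. So the diffeomorphism type of $L_f$ depends only on $(\mathbf w;d)$.

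**Proposition 6.1:** *Fix $\mathbf b$. As $k$ runs through the odd positive integers, the groups $H_n(L_f,\mathbb Z)$ of the links of type II have constant rank and torsion of bounded order.*

**Proof:** Take $f=x^m+xy^2+g$ with $m=k\beta$. Let $H$ be the middle homology of the Milnor fibre of $g$, and let $h$ be its monodromy. Since $g$ is weighted homogeneous of degree $2\beta$, we have $h^{2\beta}=1$.

Adding a square to $x^m+xy^2$ gives the Du Val singularity $D_{m+1}$, where $D_3=A_3$. Its monodromy is a Coxeter element $\tau$ of the root lattice $\Lambda$ [AGV]. By the Sebastiani–Thom theorem [ST], the monodromy of $x^m+xy^2$ is then $-\tau$. Likewise $h_f-1$ is the endomorphism $\varphi=-h\otimes\tau-1$ of $H\otimes\Lambda$.

The lattice $\Lambda$ has index two in $\Lambda'=\mathbb Z^{m+1}$. On $\Lambda'$, the element $\tau$ acts as a signed permutation with negative cycles of lengths $m$ and $1$. Thus
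$$\Lambda'\cong\mathbb Z[\tau]/(\tau^m+1)\oplus\mathbb Z[\tau]/(\tau+1),$$
and the cokernel of $\varphi$ on $H\otimes\Lambda'$ is
$$G=H/\bigl((-h^{-1})^m+1\bigr)H\ \oplus\ H/(1-h^{-1})H .$$
We have $(-h)^{2\beta}=1$ and $m\equiv\beta\pmod{2\beta}$. Hence $G$ does not depend on $k$.

Apply the snake lemma to $\varphi$ acting on the exact sequence
$$0\to H\otimes\Lambda\to H\otimes\Lambda'\to H/2H\to0 .$$
It gives a map $H_n(L_f,\mathbb Z)\to G$ whose kernel and cokernel have order at most $|H/2H|$. The proposition follows. ∎

For $\mathbf b=(1,1)$ the group $G$ has rank $4+3=7$. This agrees with the links $\#7(S^2\times S^3)$ found in [BGN].

We use the following consequence of the classification of highly connected manifolds. For $n\ge2$ and a given finitely generated abelian group, only finitely many closed stably parallelizable $(n-1)$-connected $(2n+1)$-manifolds, up to diffeomorphism, have that group as their $n$-th homology. For $n=2$ this is Smale's theorem [Sm]. For $n\geq3$ it follows from the classifications of Wall [Wa] and, when $n=3,7$, of Crowley [Cr], together with the finiteness of the groups of homotopy spheres [KM].

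By Proposition 4.3, the well-formed systems of index one consist of finitely many with $d\le D$, together with members of finitely many series of type II. By Proposition 6.1, their links have only finitely many homology groups, and hence only finitely many diffeomorphism types. This proves part 3) and completes the proof of Theorem A. ∎

**Remark 6.2:** Part 3) of Theorem A fails in index two. The polynomial $z_0^d+z_1^d+z_2z_3$ with weights $(1,1,a,d-a)$ is well-formed of index two, and its link is $\#(d-1)(S^2\times S^3)$.
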